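\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremS}{Singer Theorem}
\newtheorem*{theoremA}{Attractor Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALP}{{\mathcal A}_{AP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}

\title[The graph of the logistic map: a short proof]
{A short proof that the graph of the logistic map is a tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nodes of the graph of a dynamical system are its chain-recurrence classes,
and its edges are given by the trajectories that run from one node to another.
De Leo and Yorke showed that the graph of the logistic map is a tower, meaning
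that any two nodes are joined by an edge, and that the tower is infinite
exactly when the attractor is a Cantor set. We give a short proof of this
theorem. All the edges leaving a node are found by pulling back a single
interval, and the only outside result needed to find them is Singer's theorem
on attracting periodic orbits. The same pull-back shows that the tower is
infinite exactly when the map is infinitely renormalizable.
\end{abstract}

\maketitle

\section{Introduction}

A qualitative description of a dynamical system should say where recurrence
takes place and how trajectories travel between the recurrent pieces.
Smale~\cite{Sma67} gave such a description for Axiom-A diffeomorphisms, in the
form of a directed graph whose nodes are the basic sets. Conley~\cite{Con78}
removed the need for hyperbolicity by taking as nodes the classes of
chain-recurrent points, and Norton~\cite{Nor95} carried this theory over to
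continuous maps.

For the logistic map $\ell_\mu(x)=\mu x(1-x)$, the non-wandering set was
decomposed by Jonker and Rand~\cite{JR81} and by van Strien~\cite{vS81}. The
graph was determined much later by De Leo and Yorke~\cite{DLY21}. They proved
that it is a tower: any two distinct nodes are joined by a bi-infinite
trajectory. Moreover, the tower is infinite precisely when the attractor is a
Cantor set. Their proof first attaches to a node a periodic point and a cycle
of intervals, and then obtains the edges from these. It treats periodic and
non-periodic attractors separately, and it draws on Singer's
theorem~\cite{Sin78}, on Guckenheimer's theorem that there are no wandering
intervals~\cite{Guc79}, and on the classification of attractors.

The result was applied to backward limit sets in~\cite{DL21} and revisited
in~\cite{DLY24,ADY24}. The closest later work is by Anu\v{s}i\'c and
De Leo~\cite{AD23}, who adapt the argument to continuous unimodal maps. They
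assume that there are no wandering intervals, no attracting periodic orbits and
only finitely many nodes, so in the logistic family their version covers only
the chaotic parameters.

The goal of this article is a direct proof that covers all parameters at once.
Let $a$ be the largest point of a node $N$ and let $v$ be the largest value of
the map. Every node below $N$ in the tower has a point in the interval
$I=(a,v]$. We pull $I$ back along a backward orbit of $a$ that stays in $N$. If
the pull-backs never meet $I$, they are pairwise disjoint. Hence they shrink,
and every point of $I$ has a backward orbit that approaches $N$. If one of them
does meet $I$, the maximality of $a$ forces $a$ to be periodic, and it only
remains to iterate an increasing function near its fixed point $a$. This is the
entire construction of the edges. It does not require knowing what the nodes or
the attractor look like, nor that wandering intervals do not exist.

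Two further short arguments show that there are infinitely many nodes if and
only if the map is infinitely renormalizable. The classification of attractors
is used once, in the last line of the proof, to restate this condition in the
words of~\cite{DLY21}. The list of the possible types of nodes, also given
in~\cite{DLY21}, is neither used nor reproved here.

Several ingredients are borrowed. The order on the nodes is that
of~\cite{DLY21}, described through maxima as in~\cite{AD23}. The way in which a
returning interval yields a cycle of intervals, in Prop.~\ref{prop:return},
comes from~\cite{DLY21}. Pulling back an interval that the orbit of its
boundary never enters is a standard technique, that of Martens' nice
intervals~\cite{Mar94} (see also~\cite[Sec.~2]{Lyu94}), and the alternative
``disjoint or periodic'' is a backward analogue of the elementary homterval
lemma~\cite[Lemma~II.3.1]{dMvS93}. Our contribution is the observation that
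this pull-back produces the edges by itself.

The article is organized as follows. Sec.~\ref{sec:chains} contains the
definitions and two general facts about chains. Sec.~\ref{sec:classical} states
the two classical theorems that we quote. The proof is in Sec.~\ref{sec:proof},
where the tower property is complete at Cor.~\ref{cor:tower}.

\section{Chains, nodes and the graph}
\label{sec:chains}

In this section $\Phi$ is a continuous map of a compact metric space $(X,d)$
into itself.

\heading{Definition of node.}
An {\bf $\eps$-chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$, with
$n\ge1$, such that $d(\Phi(x_i),x_{i+1})\le\eps$ for $0\le i<n$. When one
exists for every $\eps>0$, the point $y$ is {\bf downstream} from $x$, and $x$
is {\bf upstream} from $y$. This relation is transitive. A point that is
downstream from itself is {\bf chain-recurrent}; periodic points are examples.
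Being downstream from each other is an equivalence relation on the
chain-recurrent points, and its classes are the {\bf nodes}.

\heading{Definition of graph.}
A {\bf trajectory} is a sequence $t=(t_n)_{n\in\mathbb Z}$ with
$\Phi(t_n)=t_{n+1}$. Its sets of limit points as $n\to-\infty$ and as
$n\to+\infty$ are denoted by $\alpha(t)$ and $\omega(t)$. Likewise $\omega(x)$
is the set of limit points of the forward orbit of $x$. There is an {\bf edge}
from a node $N$ to a different node $N'$ when $\alpha(t)\subset N$ and
$\omega(t)\subset N'$ for some trajectory $t$. Nodes and edges make up the
{\bf graph} of $\Phi$. The graph is a {\bf tower} when any two distinct nodes
are joined by an edge.

\medskip
The next two propositions are standard in Conley's theory~\cite{Con78,Nor95}.
We include their proofs.

\begin{proposition}
\label{prop:basic}
\leavevmode
\begin{enumerate}
\item Every node $N$ is compact, and $\Phi(N)=N$.
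\item A trajectory with both limit sets in a node $N$ lies in $N$.
\item The graph has no cycles. In particular, two nodes cannot be joined in
both directions.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that, along a sequence $\eps\to0$, we have $\eps$-chains whose first
points converge to $x$ and whose last points converge to $y$. Replacing these
points by $x$ and $y$, we obtain chains whose errors still tend to $0$. So $y$
is downstream from $x$.

This observation shows that nodes are closed. Given $x\in N$, take
$\eps$-chains $x_0,\dots,x_n$ from $x$ to $x$ with $n\ge2$, and let $\eps\to0$.
Then $x_1\to\Phi(x)$ and, along a subsequence, $x_{n-1}$ converges to a point
$y$ with $\Phi(y)=x$. By the observation, $x$ is downstream from $\Phi(x)$ and
$y$ is downstream from $x$. Every point is upstream from its image, so both
$\Phi(x)$ and $y$ are in $N$. This proves (1).

Applied to pieces of a trajectory $t$, the observation shows that each $t_n$ is
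downstream from the points of $\alpha(t)$ and upstream from those of
$\omega(t)$. Now (2) and (3) follow by transitivity.
\end{proof}

\begin{proposition}
\label{prop:trap}
Let $K$ be a compact set with a neighborhood $V$ such that
$\Phi^m(V)\subset K$ for some $m\ge1$. Then every point downstream from a point
of $K$ lies in $K\cup\Phi(K)\cup\dots\cup\Phi^{m-1}(K)$.
\end{proposition}

\begin{proof}
Take $\delta>0$ so small that the closed $\delta$-neighborhood $K_\delta$ of
$K$ lies in $V$. By uniform continuity, if $\eps$ is small then all
$\eps$-chains satisfy $d(x_{i+j},\Phi^j(x_i))\le\delta$ for $0\le j\le m$. If
$x_0\in K$, then by induction $x_0,x_m,x_{2m},\dots$ lie in $K_\delta$. So the
whole chain stays within $\delta$ of $\bigcup_{0\le j<m}\Phi^j(K_\delta)$. Now
let $\delta\to0$.
\end{proof}

\section{The logistic map}

A continuous map $f:[0,1]\to[0,1]$ is {\bf unimodal} if $f(0)=f(1)=0$ and, for
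some $c\in(0,1)$, it is strictly increasing on $[0,c]$ and strictly decreasing
on $[c,1]$. We write $v=f(c)$. Such a map has two continuous {\bf inverse
branches}, one from $[0,v]$ onto $[0,c]$ and one from $[0,v]$ onto $[c,1]$.

As in~\cite{DLY21}, we consider the logistic map $\ell_\mu(x)=\mu x(1-x)$ for
$\mu\in(1,4]$. It is unimodal, with $c=1/2$. For $0\le\mu\le1$ all orbits
converge to $0$, so there is only one node and nothing to prove.

\subsection{Attractors of the logistic map}
\label{sec:classical}

The {\bf basin} of a periodic orbit $P$ is the set of points $x$ with
$\omega(x)=P$. We call $P$ {\bf attracting} if its basin has non-empty
interior; this includes orbits that attract from one side only. The components
of the basin that meet $P$ form the {\bf immediate basin}.

\begin{theoremS}[{\cite{Sin78}; in this form, \cite[Thm.~II.6.1]{dMvS93}}]
Let $f:[0,1]\to[0,1]$ be a $C^3$ map whose Schwarzian derivative
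$f'''/f'-\frac32(f''/f')^2$ is negative wherever $f'\neq0$. Then the immediate
basin of each attracting periodic orbit contains a critical point of $f$ or an
endpoint of $[0,1]$.
\end{theoremS}

Apart from unimodality, we will use only two properties of the logistic map.

\begin{proposition}
\label{prop:H}
For $\mu\in(1,4]$, the map $f=\ell_\mu$ satisfies:
\begin{itemize}
\item[(H1)] each iterate $f^k$, $k\ge1$, has finitely many fixed points;
\item[(H2)] the basin of each attracting periodic orbit $P$ contains
$[\max P,v]$.
\end{itemize}
\end{proposition}

\begin{proof}
The iterate $f^k$ is a polynomial of degree $2^k$, which gives (H1).

The Singer Theorem applies because $f'''=0$ and $f''\ne0$. The endpoints $0$
and $1$ lie in the basin of the fixed point $0$. This fixed point is not
attracting: since $f'(0)>1$, its basin consists of the countably many points
that land on it. So the basin of an attracting orbit $P$ has a component that
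contains both $c$ and a point $p\in P$. The image of this component is again in
the basin, and it contains $[f(p),v]\supset[\max P,v]$.
\end{proof}

\begin{definition}
Let $J$ be a closed interval with $c$ in its interior. If $f^r(J)\subset J$ and
the intervals $J,f(J),\dots,f^{r-1}(J)$ have disjoint interiors, their union is
a {\bf trapping region of period $r$}. The map $f$ is {\bf infinitely
renormalizable} if it has trapping regions of arbitrarily large period.
\end{definition}

\begin{theoremA}[{\cite{Guc79,JR81}; in this form, \cite[Secs.~1 and~2]{Lyu94}}]
For each $\mu\in(1,4]$ there is a set $A$, the attractor of $\ell_\mu$, such
that $\omega(x)=A$ for Lebesgue almost every $x$. It is a periodic orbit, a
cycle of intervals or a Cantor set. The last case occurs exactly when
$\ell_\mu$ is infinitely renormalizable.
\end{theoremA}

The Cantor attractor is known as a solenoid, an adding machine or an almost
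periodic attractor. Following~\cite{DLY21}, we denote by $\ALP$ the set of
parameters at which it occurs. We quote the Attractor Theorem only to identify
this set.

\subsection{Nodes and edges of the logistic map}
\label{sec:proof}

From here on, $f$ is any unimodal map that satisfies (H1) and (H2).

\heading{Nodes.}
By Prop.~\ref{prop:basic}(1), each node $N$ has a largest point, and
$\max N\le v$. Distinct nodes are disjoint, so their largest points differ.

\begin{definition}
A node $N$ is {\bf above} a node $N'$ if $\max N<\max N'$.
\end{definition}

This is a linear order on the nodes. Since $\max N=\max f(N)$, for the logistic
map it says that $N$ is farther from $c$ than $N'$ is.

\begin{proposition}[Pull-back Proposition]
\label{prop:pull}
Let $0\le a<v$, let $M$ be a node and let $b\in M\cap[a,v]$. At least one of
the following holds.
\begin{itemize}
\item[(A)] Every point of $[a,v]$ lies on a trajectory $t$ with
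$\alpha(t)\subset M$.
\item[(B)] There are $k\ge1$ and a continuous $g:[a,v]\to[0,1]$ such that
$f^k\circ g$ is the identity and
\[
g(b)\in M,\qquad \max g>a,\qquad f^j\circ g\le a\ \text{ for }0<j<k.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $f(M)=M$, there are points $b=b_0,b_1,b_2,\dots$ in $M$ with
$f(b_{n+1})=b_n$. Let $\varphi_n$ be an inverse branch that sends $b_n$ to
$b_{n+1}$. Starting from the identity $g_0$ of $[a,v]$, define
$g_{n+1}=\varphi_n\circ g_n$, and stop at the first $k\ge1$ with $\max g_k>a$.
Before that moment all values lie in $[0,v]$, so the compositions make sense.
We have $g_n(b)=b_n$, and $f^j\circ g_n=g_{n-j}$ for $0\le j\le n$. If the
process stops, (B) holds with $g=g_k$.

Suppose that it never stops, and put $I=(a,v]$. The intervals $g_n(I)$ are
pairwise disjoint, because for $m<n$ the map $f^m$ sends $g_m(I)\cap g_n(I)$
into $I\cap g_{n-m}(I)=\emptyset$. So their lengths tend to $0$, and
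$|g_n(x)-b_n|\to0$ for each $x\in[a,v]$. Hence (A) holds, with $t_{-n}=g_n(x)$
and $t_n=f^n(x)$ for $n\ge0$.
\end{proof}

\heading{Edges.}
We first pull back along the higher of two nodes.

\begin{proposition}[Edge Proposition]
\label{prop:edge}
Let $N$ be above $N'$ and let $a=\max N$. For every $x\in(a,v]$ there is a
trajectory $t$ with
\[
t_0>a,\qquad \alpha(t)\subset N,\qquad \omega(t)=\omega(x).
\]
\end{proposition}

\begin{proof}
Apply Prop.~\ref{prop:pull} with $M=N$ and $b=a$. If (A) holds we are done,
with $t_0=x$. So assume (B).

Since $g(a)\in N$, we have $g(a)\le a<\max g$, so $g(s)=a$ for some
$s\in[a,v]$. Then $s=f^k(a)\in N$, which forces $s=a$. Thus $g(a)=a=f^k(a)$.
The function $g$ is continuous and injective and takes a value larger than
$g(a)$, so it is increasing.

It is enough to find $y\in(a,x]$ such that
\begin{equation}
\label{eq:y}
\omega(y)=\omega(x)\qquad\text{and}\qquad g(z)<z\ \text{ for all }z\in(a,y].
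\end{equation}
Indeed, the points $g^m(y)$ then decrease to $a$. The trajectory determined by
$t_{-mk}=g^m(y)$, $m\ge0$, has $t_0=y$, and $\alpha(t)$ is the periodic orbit
of $a$, which lies in $N$.

If $y=x$ does not satisfy \eqref{eq:y}, then $g(w)\ge w$ for some $w\in(a,x]$.
So $[a,w]\subset g([a,w])$, and on $[a,w]$ the map $h=f^k$ equals $g^{-1}$. In
particular $h$ is an increasing map of $[a,w]$ into itself. By (H1) we can
choose $y\in(a,w]$ so that $h$ has no fixed point in $(a,y]$. We check that
this $y$ satisfies \eqref{eq:y}.

The $h$-orbit of $y$ converges monotonically to a fixed point $p\in[a,w]$, with
$p\ne y$, and so does the $h$-orbit of every point between $y$ and $p$. The
$f$-orbit $P$ of $p$ is therefore attracting. Since $g(p)=p$, the last
condition in (B) gives $f^j(p)\le a\le p$ for $0<j<k$, so $p=\max P$. By (H2),
all of $[p,v]$ lies in the basin of $P$. As $p\le x\le v$, we get
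$\omega(x)=P=\omega(y)$.

Moreover $p\ne a$. Otherwise the point $\max N'\in(a,v]$, whose limit set lies
in $N'$, would be attracted to $P\subset N$. Hence $p>y$, and so $h(y)>y$.
There are no fixed points in $(a,y]$, so $h(z)>z$ on this whole interval.
Applying $g$ gives $z>g(z)$.
\end{proof}

\begin{corollary}
\label{cor:tower}
If $N$ is above $N'$, there is an edge from $N$ to $N'$. Hence the graph of $f$
is a tower.
\end{corollary}

\begin{proof}
Take $x=\max N'$ in Prop.~\ref{prop:edge}; then $\omega(x)\subset N'$.
\end{proof}

\heading{Infinite towers.}
It remains to decide when there are infinitely many nodes. This time we pull
back along the lower of two nodes.

\begin{proposition}
\label{prop:return}
Let $N$ be above $N'$ and let $a=\max N$. Then, for some $r\ge1$, we have
$f^r(a)=a$ and there is a trapping region of period $r$.
\end{proposition}

\begin{proof}
Put $I=(a,v]$. No point $x\in I$ ever lands in $N$. If one did, the trajectory
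of Prop.~\ref{prop:edge} would have both limit sets in $N$, so $t_0\in N$ by
Prop.~\ref{prop:basic}(2), although $t_0>a$. Thus each interval
$f^n(I)\subset[0,v]$ omits $a$, and so
\begin{equation}
\label{eq:meet}
\text{if $f^n(I)$ meets $I$, then $f^n(I)\subset I$.}
\end{equation}

Now apply Prop.~\ref{prop:pull} with $M=N'$ and $b=\max N'\in I$. Under (A),
the trajectory through $a$ would give an edge from $N'$ to $N$. This is ruled
out by Cor.~\ref{cor:tower} and Prop.~\ref{prop:basic}(3), so (B) holds. The
interval $g(I)$ contains $g(b)\le v$ and, by continuity, a point larger than
$a$. Hence $g(I)$ meets $I$. Applying $f^k$, we see that $I$ meets $f^k(I)$.

By \eqref{eq:meet}, there is a least $r\ge1$ with $f^r(I)\subset I$. By
continuity, $f^r(a)\in[a,v]\cap N=\{a\}$. The set $U=f^{-1}(I)$ is an open
interval around $c$, with $f(U)=I$ and $f^r(U)\subset U$. Suppose that $f^i(U)$
meets $f^j(U)$ for some $0\le i<j<r$. Applying $f^{r-j+1}$, we find that
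$f^{r-j+i}(I)$ meets $I$, which contradicts \eqref{eq:meet} and the choice of
$r$. So the closure $J$ of $U$ gives a trapping region of period $r$.
\end{proof}

\begin{proposition}
\label{prop:infinite}
The map $f$ has infinitely many nodes if and only if it is infinitely
renormalizable.
\end{proposition}

\begin{proof}
Prop.~\ref{prop:return} applies to every node except the lowest one, if there
is a lowest one. By (H1), each value of $r$ arises from only finitely many
nodes. So infinitely many nodes give trapping regions of arbitrarily large
period.

Conversely, let $f$ be infinitely renormalizable. A periodic orbit in a
trapping region of period $r$ visits all of its $r$ intervals, and a point
belongs to at most two of them. Therefore
\begin{equation}
\label{eq:period}
\text{its period is at least $r/2$.}
\end{equation}
The closure $Z$ of the forward orbit of $v$ satisfies $f(Z)\subset Z$ and lies
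in every trapping region. By \eqref{eq:period}, $Z$ contains no periodic point.

We claim that every trapping region $C=J\cup\dots\cup f^{r-1}(J)$ contains a
node that has a periodic point. This will finish the proof: by
\eqref{eq:period}, finitely many such nodes cannot account for trapping regions
of arbitrarily large period.

The map $h=f^r$ sends the interval $f(J)$, whose right endpoint is $v$, into
itself. Put $u=\min(Z\cap f(J))$ and $K=[u,v]$. The minimum of $h$ on $K$ is
attained at $u$, at $v$, or at a turning point of $h$, that is, a point $z$
with $f^j(z)=c$ for some $0\le j<r$. In each case the minimum value belongs to
$Z\cap f(J)$, so it is at least $u$. Hence $h(K)\subset K$, and $h$ has a fixed
point $p\in K$.

Since $u$ is not periodic, $u>0$ and $h(u)>u$. So $h([w,v])\subset K$ for some
$w<u$. The set $V=\{x:h(x)>w\}$ is then a neighborhood of $K$ with
$f^{2r}(V)\subset K$. By Prop.~\ref{prop:trap}, every point downstream from $p$
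lies in $C$. In particular the node of $p$ lies in $C$, as claimed.
\end{proof}

We can now collect our results into the theorem of De Leo and Yorke.

\begin{theorem}
\label{thm:main}
For every $\mu\in(1,4]$, each node of $\ell_\mu$ has an edge to every node
below it, so that the graph is a tower. The number of nodes is infinite exactly
when $\mu\in\ALP$.
\end{theorem}

\begin{proof}
By Prop.~\ref{prop:H}, the map $\ell_\mu$ satisfies (H1) and (H2). The first
statement is Cor.~\ref{cor:tower}. By Prop.~\ref{prop:infinite}, the tower is
infinite exactly when $\ell_\mu$ is infinitely renormalizable, and by the
Attractor Theorem this means that $\mu\in\ALP$.
\end{proof}

We close with two comments that are not needed for the theorem.

\heading{Edges start at periodic orbits.}
The proof also recovers the description of the edges in~\cite{DLY21}. Let $N$
be above $N'$. By Prop.~\ref{prop:return}, the point $a=\max N$ is periodic, so
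in the proof of Prop.~\ref{prop:edge} we may pull back along its periodic
orbit. Then $\alpha(t)$ equals this orbit, both in case (A) and in case (B). So
all the edges leaving $N$ come from the unstable manifold of one periodic
orbit. Moreover $t$ passes through the point $\max N'$ itself, except possibly
when $N'$ contains an attracting periodic orbit. Some exception is necessary:
for $1<\mu<2$, the only trajectory through the attracting fixed point $1-1/\mu$
is the constant one, since its other preimage $1/\mu$ exceeds $v=\mu/4$.

\heading{Other unimodal maps.}
Cor.~\ref{cor:tower} and Prop.~\ref{prop:infinite} hold for all unimodal maps
that satisfy (H1) and (H2). These include every $C^3$ unimodal map with
negative Schwarzian derivative, with $c$ as its only critical point and with
$f'(0)>1$. Indeed, such a map has finitely many points of each
period~\cite{Sin78}, and the proof of (H2) is unchanged. They also include the
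maps of~\cite{AD23}, and so the tent maps of slope larger than $1$. Those maps
have no attracting periodic orbit and no interval on which all iterates are
monotone. So (H2) is vacuous, and (H1) holds because $f^k$ has at most one
fixed point in each of its intervals of monotonicity.

Condition (H2) cannot be omitted. The unimodal map $\frac92x^2(1-x)$ satisfies
(H1) and has derivative zero at its fixed points $0$ and $2/3$. Each of these
points is a node that no edge leaves, so its graph is not a tower.

\end{document}
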